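\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\BOm}{\overline\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\pdt}{\partial_{\mathrm T}\Omega}
\newcommand{\pdl}{\partial_{\mathrm L}\Omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}

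\begin{document}

\title[Ground states with entangled vortices]{Ground states with entangled vortices\\ in the Ginzburg--Landau model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every value of the Ginzburg--Landau parameter, we show that the ground state of a cylindrical superconductor in a suitable current-free magnetic field has entangled vortex lines. The order parameter satisfies the natural boundary condition on the whole boundary and has modulus close to~$1$ outside a thin tube. Up to a small deformation, any braid, possibly with knotted strands, occurs as part of the vortex set. Any element of Artin's braid group occurs as the entire vortex set. This solves the large amplitude problem posed by Enciso and Peralta-Salas.
\end{abstract}

\maketitle

\section{Introduction}

In the Ginzburg--Landau theory, a superconductor occupying a domain $\Om\subset\RR^3$ is described by an order parameter $\Psi:\Om\to\CC$ and a magnetic potential. We split the latter as $A+a$, where $A$ is the potential of the applied field and $a$ is induced by the sample. The energy is
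\[
E_A(\Psi,a):=\int_\Om\Big(|\nabla_{A+a}\Psi|^2+\frac{\ka^2}{2}(1-|\Psi|^2)^2\Big)+\int_{\RR^3}|\curl a|^2 .
\]
Here $\nabla_A:=\nabla-iA$, $\ka>0$ is the Ginzburg--Landau parameter, $\Psi\in H^1(\Om,\CC)$, and $a$ belongs to the space $\cD$ of divergence-free fields in $\dot H^1(\RR^3,\RR^3)$. A \emph{ground state} is a global minimizer of $E_A$.

We only use applied fields that have no sources in the sample. Let us call $A$ \emph{admissible} if it is smooth and $\curl A$ is the gradient of a harmonic polynomial. Then $\curl\curl A=0$, so ground states solve the Ginzburg--Landau equations
\begin{equation}\label{GL}
-\nabla_{A+a}^2\Psi=\ka^2(1-|\Psi|^2)\Psi,\qquad \curl\curl(A+a)=\Imag(\bar\Psi\nabla_{A+a}\Psi)
\end{equation}
in $\Om$, with the natural boundary condition
\begin{equation}\label{BC}
N\cdot\nabla_{A+a}\Psi=0\quad\text{on }\pd\Om .
\end{equation}
The equations are written in~\cite{EP} in terms of the potential $(A+a)/\ka$.

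The vortex set is the zero set of $\Psi$. A vortex line is \emph{nondegenerate} if $d\Psi$ has rank~$2$ along it. Such a line is isolated in the vortex set, and it is structurally stable under $C^k$-small perturbations of $\Psi$, $k\geq1$. Nelson~\cite{Nelson} suggested that the vortex lines of a high-temperature superconductor can be entangled. Following~\cite{EP}, we study this question in a cylinder $\Om:=D_\rho\times(-\ell,\ell)$ of arbitrary radius and height. We use coordinates $(w,z)$ with $w=x_1+ix_2=re^{i\theta}$. The closed lateral boundary is $\pdl$, the top is $\pdt$, and the top and the bottom are called the caps.

\begin{definition}
A \emph{braid} is a finite union of disjoint smooth arcs in $\BOm\setminus\pdl$ that join the bottom to the top and meet the caps only at their endpoints, transversally. The arcs may be knotted. If they are graphs over the $z$-axis, we speak of an \emph{Artin braid}. The Artin braids that end on both caps at a given set of $n$ points form, up to isotopy through such braids, the braid group $B_n$.
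\end{definition}

Enciso and Peralta-Salas~\cite{EP} proved that a $C^k$-small deformation of any braid is a union of structurally stable vortex lines of some solution to~\eqref{GL}. They point out three limitations of their theorem: there may be other vortices, the boundary condition holds only on $\pdl$, and the solution has small amplitude. They leave the large amplitude case as an open problem. Our first theorem solves this problem, with the full boundary condition, and it does so with ground states.

\begin{theorem}\label{T1}
Let $\ka>0$, let $L$ be a braid that is vertical near the caps, and fix an integer $k\geq1$ and a small $\ep>0$. There is an admissible $A$ whose ground state $(\Psi,a)$ is unique up to a constant phase and has the following properties:
\begin{enumerate}
\item $\Phi(L)$ is a union of nondegenerate vortex lines of $\Psi$, where $\Phi$ is a diffeomorphism of $\BOm$ with $\|\Phi-\mathrm{id}\|_{C^k}<\ep$.
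\item $1-\ep<|\Psi|\leq1$ at every point of $\BOm$ at distance at least $\ep$ from $L$.
\item The phase of $\Psi$ winds exactly once around each strand of $L$, along the meridians of radius $\ep$.
\end{enumerate}
\end{theorem}

Our second theorem removes all three limitations at once for every type of Artin braid.

\begin{theorem}\label{T2}
Let $\ka>0$ and $n\geq1$. Every $\beta\in B_n$ is represented by smooth strands $\gamma_1,\dots,\gamma_n:[-\ell,\ell]\to\CC$ with the following property. For every $\ep>0$ there are $t\in(0,\ep)$ and an admissible $A$ whose ground state $(\Psi,a)$ is unique up to a constant phase and satisfies:
\begin{enumerate}
\item The zero set of $\Psi$ in $\BOm$ consists of exactly $n$ nondegenerate vortex lines $\{(t\,w_l(z),z):|z|\leq\ell\}$, with $w_l$ smooth and $\sup|w_l-\gamma_l|<\ep$.
\item $1-\ep<|\Psi|\leq1$ at every point of $\BOm$ with $r\geq\ep$.
\end{enumerate}
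\end{theorem}

Let us comment on these statements. First, in both theorems the Hessian of the energy at the ground state is positive definite modulo constant phases. Second, some hypothesis near the caps is needed in Theorem~\ref{T1}: by~\eqref{BC}, a nondegenerate vortex line meets a cap orthogonally. Any braid can be made vertical there by a $C^0$-small change. Alternatively, one can extend it to a taller cylinder, apply Theorem~\ref{T1} and restrict to $\Om$; this gives the theorem of~\cite{EP} for every braid, now with large amplitude. Third, the applied field is very strong inside the thin tube, and we obtain no bound for it. Finally, Theorem~\ref{T1} allows additional vortices within distance $\ep$ of $L$. We do not know whether they can be excluded when the strands are knotted, or when the position of the braid is prescribed and not only its type.

Large amplitude solutions with vortex filaments have mostly been studied as $\ka\to\infty$. See~\cite{JMS} for local minimizers, \cite{CJ,DPMR} for nearly parallel and helical filaments without magnetic field, and~\cite{RSS} for ground states near the first critical field. In those works the position of the filaments is dictated by a limiting variational problem, whereas here $\ka$ is fixed and the braid is arbitrary.

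We borrow from~\cite{EP} the use of a local Cauchy--Kovalevskaya solution and of its approximation by point sources. That strong magnetic fields act as Dirichlet conditions goes back to Hempel and Herbst~\cite{HH}, and the effect of Aharonov--Bohm fluxes on nodal sets was studied in~\cite{HHOO}. Berry and Dennis~\cite{BD,Dennis} produced knots and braids in linear waves by unfolding zeros of high order, and braids are encoded as roots of polynomials in~\cite{BoDe}. The oscillating fields of Section~\ref{S3} are akin to the boundary probes of Kohn and Vogelius~\cite{KV}.

Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S2} and~\ref{S3}, in five steps each. Three auxiliary propositions are stated when first needed and proved in Section~\ref{S4}.

\section{Proof of Theorem~\ref{T1}}\label{S2}

We use the applied field to enclose $L$ in a thin wall on which $\Psi$ almost vanishes. Small holes in the wall act as point sources for the interior. Their sizes fix the moduli of the sources, and the magnetic flux carried by the wall fixes their phases.

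\subsection*{Step 1: States of small energy}

The energy $E_A$ makes sense for any bounded field $A$ on $\Om$. On the real Hilbert space $X:=H^1(\Om,\CC)\times\cD$ we use the norm
\[
\|(\vp,b)\|_A^2:=\int_\Om(|\nabla_A\vp|^2+|\vp|^2)+\int_{\RR^3}|\nabla b|^2 .
\]
By the diamagnetic and Sobolev inequalities,
\begin{equation}\label{Sob}
\big\||\vp|\big\|_{H^1}+\|\vp\|_{L^6}+\|b\|_{L^6}\leq C\|(\vp,b)\|_A
\end{equation}
with $C$ independent of $A$. For $u=(\Psi,a)\in X$ we set $T_u:=\{(\vp,b)\in X:\Imag\int_\Om\bar\Psi\vp=0\}$. The point of the next result is that its constants do not depend on~$A$.

\begin{proposition}\label{P1}
There are $e_0,c_0>0$, depending only on $\ka$ and $\Om$, such that the following holds whenever $A$ is bounded and $u=(\Psi,a)$ satisfies $E_A(u)\leq e_0$.
\begin{enumerate}
\item $E_A''(u)[v,v]\geq c_0\|v\|_A^2$ for all $v\in T_u$.
\item If $u'=(\Psi',a')$ satisfies $E_A(u')\leq e_0$ and $\int\bar\Psi\Psi'\geq0$, then $\int\bar\Psi\Psi'>0$ and
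\[
E_A(u')\geq E_A(u)+E_A'(u)[u'-u]+\tfrac{c_0}4\|u'-u\|_A^2 .
\]
\end{enumerate}
\end{proposition}

Given a compact surface $S\subset\BOm$, let $X_S\subset X$ be the subspace where $\Psi$ has zero trace on $S$. The minimizers of $E_A$ on $X_S$ exist by the direct method, and we call them ground states of $(A,S)$. The original problem is $S=\emptyset$. By (ii), a critical point in $X_S$ with energy at most $e_0$ is the only ground state up to a constant phase.

Let $S=\emptyset$, let $u_0$ be a ground state with energy less than $e_0$, and perturb $A$ by a small linear combination of finitely many bounded fields. By (i) and the implicit function theorem, we get a smooth family of critical points in $u_0+T_{u_0}$. By phase invariance they are critical in $X$. Hence they are the ground states, normalized by $\int\bar\Psi_0\Psi>0$.

Below, a bound in $C^\infty$ means a bound in each $C^k$ norm.

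\begin{proposition}\label{P2}
Let $(\Psi,a)$ be a ground state of $(A,S)$. Then $|\Psi|\leq1$, and:
\begin{enumerate}
\item Let $V'\Subset V$ be relatively open subsets of $\BOm\setminus(S\cup\pdl)$. A bound for $A$ in $C^\infty(V)$ gives a bound for $(\Psi,a)$ in $C^\infty(V')$. The same holds for solutions of the linearized equations, given also bounds for their norm and for their sources in $C^\infty(V)$.
\item If $S=\emptyset$, a H\"older norm of $\Psi$ on $\BOm$ is bounded in terms of $\|A\|_{L^\infty}$.
\item For each $\ep>0$ there is $e_\ep>0$, depending only on $\ep,\ka,\Om$, with this property. If $S=\emptyset$, $A$ is smooth, $E_A(\Psi,a)<e_\ep$, $x\in\BOm$ and $|\curl A|\leq1$ on $\Om\cap B(x,\ep/2)$, then $|\Psi(x)|>1-\ep$.
\end{enumerate}
\end{proposition}

The derivatives of the above family with respect to its parameters solve linearized equations. So, when the fields are smooth, the family is smooth with values in $C^\infty(V')$, and $\Psi$ varies continuously in $C^0(\BOm)$.

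\subsection*{Step 2: A magnetic wall}

Let $R(w,z):=(w,2\ell-z)$, acting on $\CC\times(\RR/4\ell\mathbb Z)$. This reflection fixes both caps. Let $L'$ be a braid such that $L'\cup RL'$ is a union of smooth closed curves. For small $\de$, set
\[
W:=\{x\in\Om:\dist(x,L')<\de\},\qquad \Si:=\{x\in\BOm:\dist(x,L')=\de\},
\]
and $\Om_+:=\Om\setminus\overline W$. Let $\nu$ be the unit normal to $\Si$ pointing out of $W$. By the \emph{mixed problem} in $W$ we mean the equation $-(\Delta+\ka^2)\xi=h$ with Dirichlet data on $\Si$ and Neumann data on the caps. When the latter vanish, even reflection turns it into a Dirichlet problem in a smooth domain. For small $\de$, the first eigenvalue of $-\Delta$ with these boundary conditions exceeds $\ka^2$, so the mixed problem is uniquely solvable.

Let $\Theta$ be a smooth map from a neighborhood of $\overline{\Om_+}$ to the unit circle, and put
\[
\cA:=-i\bar\Theta\nabla\Theta\ \text{ in }\Om_+,\qquad \cA:=0\ \text{ in }W .
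\]
The \emph{wall} $S$ is either $\Si$, or $\Si$ minus finitely many small open discs with disjoint closures in $\Om$, near each of which $\Theta$ is constant. In both cases $\cA$ is bounded, and it is smooth and curl-free near each point of $\BOm\setminus S$.

By the diamagnetic inequality, a ground state of $(\cA,\Si)$ is
\[
u_*:=(\Theta f,0),
\]
where $f\geq0$ minimizes $\int(|\nabla f|^2+\frac{\ka^2}2(1-f^2)^2)$ among functions vanishing on $\Si$. The eigenvalue bound gives $f=0$ in $W$. Testing with a function that grows logarithmically from $0$ at distance $\de$ from $L'$ to $1$ at distance $\sqrt\de$, we get
\[
E_\cA(u_*)\leq C/|\log\de| ,
\]
with $C$ independent of $\de$ and $\Theta$. We always take $\de<\ep/8$ so small that this energy is less than $\min(e_0,e_\ep)$. Then $f>0$ in $\Om_+$, and $\pd_\nu f>0$ on $\Si\cap\Om$ by Hopf's lemma, the derivative being taken from $\Om_+$. Since $X_\Si\subset X_S$, the ground state of $(\cA,S)$ obeys the same energy bound.

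\begin{proposition}\label{P3}
There are admissible potentials $A_j$ such that, as $j\to\infty$:
\begin{enumerate}
\item $A_j\to\cA$ in $C^\infty$ on compact subsets of $\BOm\setminus S$.
\item If $\|(\vp_j,0)\|_{A_j}$ is bounded, a subsequence of $\vp_j$ converges in $L^2(\Om)$, and weakly in $H^1_{\rm loc}(\BOm\setminus S)$, to a function in $H^1(\Om)$ that vanishes on $S$.
\item The minimum of $E_{A_j}$ on $X$ tends to that of $E_\cA$ on $X_S$. With suitable phases, the ground states of $A_j$ converge to the ground state of $(\cA,S)$, in $L^2(\Om)$ and in $C^\infty$ on compact subsets of $\BOm\setminus(S\cup\pdl)$.
\end{enumerate}
If $L'$ is the axis, $S=\Si$ and $\Theta=e^{in\theta}$, one can take $A_j$ of the form $\alpha_j(r,z)e_\theta$.
\end{proposition}

\subsection*{Step 3: A local solution generated by point sources}

Since $L$ is vertical near the caps, each component of $L\cup RL$ is a smooth closed curve. It has a periodic parametrization $\Gamma$ and a unit normal field $e$ with $\Gamma(-s)=R\Gamma(s)$ and $e(-s)=dR\,e(s)$. Truncating Fourier series, we replace $\Gamma$ and $e$ by analytic maps with the same symmetry. This gives a braid $L'$ as in Step~2, as close to $L$ in $C^{k+1}$ as we wish.

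On each analytic ribbon $\{\Gamma(s)+y\,e(s)\}$, with $|y|$ small, we solve $\Delta\psi+\ka^2\psi=0$ with $\psi=y$ and normal derivative equal to $i$, using the Cauchy--Kovalevskaya theorem. The reflection preserves the ribbon, its unit normal and the data. Hence $\psi\circ R=\psi$, and $\pd_z\psi=0$ on the caps. Along $L'$, the function $\psi$ vanishes and $d\psi$ has rank~$2$. We fix $\de$ as in Step~2 and so small that $\psi$ is defined near $\overline W$ and vanishes there only on $L'$.

Let $V$ be the closed $\de/2$-neighborhood of $L'$ in $\BOm$, and let $P$ be the Poisson kernel of the mixed problem. Then $\psi=\int_\Si P(\cdot,y)\psi(y)\,d\sigma(y)$. Taking a Riemann sum, we find distinct points $p_l\in\Si\cap\Om$ and numbers $c_l\neq0$ such that the finite sum
\[
\psi_1:=\sum_l c_l\,P(\cdot,p_l)
\]
is as close to $\psi$ in $C^{k+1}(V)$ as we wish.

The meridians of the strands form a basis of the first homology group of $\Om_+$. We can therefore choose $\Theta$ with degree $\pm1$ on each of them. After a local change of its phase, $\Theta$ equals the constant $\Theta_l:=c_l/|c_l|$ near $p_l$.

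\subsection*{Step 4: Opening holes in the wall}

Near $p_l$ take coordinates $y=(y',y_3)$ in which $\Si=\{y_3=0\}$ and the metric is Euclidean at $y=0$. For small $\eta$, let $H_l:=\{y_3=0,\ |y'|<\lambda_l\eta\}$ and $S:=\Si\setminus\bigcup_l H_l$.

To choose $\lambda_l$, consider the functions in $\dot H^1(\RR^3)$ that vanish on the plane $y_3=0$ outside its unit disc $D$. Let $\omega$ be the one such that $\int\nabla\omega\cdot\nabla\xi=\int_D\xi$ for all the others. Then $\mu_0:=\int_D\omega=\int|\nabla\omega|^2>0$, and we define $\lambda_l>0$ by
\begin{equation}\label{lambda}
\mu_0\lambda_l^3\,\pd_\nu f(p_l)=|c_l| .
\end{equation}

\begin{lemma}\label{L.holes}
Let $(\Psi,a)$ be the ground state of $(\cA,S)$ with $\int\bar\Theta f\Psi>0$. As $\eta\to0$, it converges to $u_*$ in $X$, and $\eta^{-3}\Psi\to\psi_1$ in $C^{k+1}(V)$.
\end{lemma}

\begin{proof}
Write $\vp:=\Psi-\Theta f$. Since $u_*$ carries no current, integrating by parts in $\Om_+$ gives
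\begin{equation}\label{first}
E_\cA'(u_*)[(\xi,b)]=-2\int_\Si\pd_\nu f\,\Real(\bar\Theta\xi).
\end{equation}
The trace of $\vp$ on $\Si$ is supported in the holes. The trace embedding into $L^4(\Si)$ thus yields $\int_\Si|\vp|\leq C\eta^{3/2}\|\vp\|_{H^1}$. As $E_\cA(\Psi,a)\leq E_\cA(u_*)$, Proposition~\ref{P1}(ii) implies
\begin{equation}\label{sizes}
\|\vp\|_{H^1}+\|a\|_{\dot H^1}\leq C\eta^{3/2},\qquad \int_\Si|\Psi|\leq C\eta^3 .
\end{equation}

Next we blow up at $p_l$, near which $\cA=0$ and $\Theta=\Theta_l$. By~\eqref{sizes}, the functions $\eta^{-1}\vp(\eta y)$ have gradients bounded in $L^2$ and are bounded in $L^6$. Take $\xi(y)=\xi_0(y/\eta)$, where $\xi_0\in C_c^\infty(\RR^3)$ vanishes near $\{y_3=0,\ |y'|\geq\lambda_l\}$. Subtracting~\eqref{first} from the equation for $\Psi$, we get
\[
\int\nabla\vp\cdot\nabla\bar\xi=\Theta_l\int_{H_l}\pd_\nu f\,\bar\xi+O(\eta^{5/2}).
\]
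Indeed, the omitted terms are bounded by a multiple of
\[
\|a\|_{L^6}\big(\|\xi\|_{L^3}+\|\nabla\xi\|_{L^{6/5}}\big)+\|\vp\|_{L^6}\|\xi\|_{L^{6/5}} .
\]
Dividing by $\eta^2$, we see that the only possible weak limit of $\eta^{-1}\vp(\eta y)$ is $\Theta_l\,\pd_\nu f(p_l)\,\lambda_l\,\omega(y/\lambda_l)$. By the compactness of the trace and~\eqref{lambda},
\begin{equation}\label{mass}
\eta^{-3}\int_{H_l}\Psi\longrightarrow c_l .
\end{equation}

In $W$ we have $\Psi=\vp$. Given $h\in L^4(W)$, let $\xi$ solve the mixed problem with source $h$ and zero boundary data. Then $\|\xi\|_{C^1}\leq C\|\xi\|_{W^{2,4}}\leq C\|h\|_{L^4}$. We extend $\xi$ by zero and use it as a test function in the equation for $\Psi$. With Green's formula, this gives
\[
\int_W\Psi\bar h=-\int_\Si\Psi\,\pd_\nu\bar\xi+\int_W\Big(i\Psi\,a\cdot\nabla\bar\xi-i\bar\xi\,a\cdot\nabla\Psi-(|a|^2+\ka^2|\Psi|^2)\Psi\bar\xi\Big).
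\]
By~\eqref{sizes}, the right-hand side is $O(\eta^3\|h\|_{L^4})$. Hence $\eta^{-3}\Psi$ is bounded in $L^{4/3}(W)$, and therefore $\eta^{-3/2}\Psi\rightharpoonup0$ in $H^1(W)$. Since $\eta^{-3/2}a$ is precompact in $L^2(W)$, the last integral is in fact $o(\eta^3)$ for fixed $h$. Now $-\pd_\nu\xi(y)=\int_WP(x,y)h(x)\,dx$, so~\eqref{sizes} and~\eqref{mass} show that $\eta^{-3}\Psi\rightharpoonup\psi_1$ in $L^{4/3}(W)$.

Finally, we read the first equation in~\eqref{GL} and the condition~\eqref{BC} as a linear problem for $\eta^{-3}\Psi$. Its coefficients are bounded in $C^\infty$ near $V$ by Proposition~\ref{P2}. Local elliptic estimates bound $\eta^{-3}\Psi$ in $C^{k+2}(V)$, and the lemma follows.
\end{proof}

\subsection*{Step 5: Conclusion}

Fix a small $\eta$, and then take $A:=A_j$ from Proposition~\ref{P3} with $j$ large. The minimal energy is less than $\min(e_0,e_\ep)$, so the ground state $(\Psi,a)$ is unique up to a phase. By Lemma~\ref{L.holes} and Proposition~\ref{P3}(iii), $\eta^{-3}\Psi$ is as close to $\psi$ in $C^{k+1}(V)$ as we wish.

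By the implicit function theorem, the zero set of $\Psi$ in $V$ is a nondegenerate normal graph over $L'$, with endpoints on the caps and small in $C^{k+1}$. It is thus also a $C^k$-small normal graph over $L$. Extending this displacement along the normal discs of $L$ with a fixed cutoff yields the diffeomorphism $\Phi$ in (i).

Away from $S$ we have $\curl A_j\to0$, so (ii) follows from Proposition~\ref{P2}(iii). On an interior meridian of radius $\ep$, the function $\Psi$ is uniformly close to $\Theta f$, which gives (iii). \qed

\section{Proof of Theorem~\ref{T2}}\label{S3}

The proof of Theorem~\ref{T1} gives no information about $\Psi$ inside the wall. To exclude zeros there we use symmetry: we construct a ground state that vanishes only on the axis, to order $n$, and then split this zero by a small change of the applied field. Throughout this section $m\in\{0,1\}$, and the value $m=1$ is used only when $n\geq3$.

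\subsection*{Step 1: A giant vortex}

We apply Proposition~\ref{P3} with $L'$ the axis, $S=\Si$ and $\Theta=e^{in\theta}$. For large $j$, let $u_j=(\Psi_j,a_j)$ be the ground state of $A_j=\alpha_je_\theta$, normalized by $\int\bar\Theta f\Psi_j>0$. As in the previous step, it satisfies (ii). Moreover, $\Psi_j$, $a_j$ and $A_j$ tend to $0$ in $C^\infty$ on compact subsets of $\overline W\setminus\Si$. We claim that
\begin{equation}\label{giant}
\Psi_j=g_j(r,z)\,w^n,\qquad g_j>0\ \text{ on }\BOm .
\end{equation}

By uniqueness, rotations about the axis preserve $a_j$ and multiply $\Psi_j$ by a character. Since $\Psi_j\to fe^{in\theta}$ in $L^2$, we have $\Psi_j=F(r,z)e^{in\theta}$ for large $j$. The energy is also invariant under the reflection $\theta\mapsto-\theta$ combined with $(\Psi,a)\mapsto(\bar\Psi,-a)$. Hence $F$ is real and $A_j+a_j=\alpha(r,z)e_\theta$ for some function $\alpha$. Replacing $F$ by $|F|$ does not change the energy, so $F\geq0$. Now
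\[
-\Delta F+(n/r-\alpha)^2F=\ka^2(1-F^2)F,\qquad \pd_NF=0 .
\]
Reflecting evenly across the sides of the rectangle in the $(r,z)$-plane and using Harnack's inequality, we get $F>0$ at all points of $\BOm$ off the axis. Near the axis, $g_j:=F/r^n$ is smooth and solves
\[
-\Big(\pd_r^2+\frac{2n+1}r\pd_r+\pd_z^2\Big)g_j+\Big(\alpha^2-\frac{2n\alpha}r-\ka^2(1-F^2)\Big)g_j=0 ,
\]
with $\pd_zg_j=0$ on the caps. This is a Schr\"odinger equation in $\RR^{2n+3}$, and its potential is bounded uniformly in $j$ near the axis. Harnack's inequality proves~\eqref{giant}. Together with the H\"older estimate, it also shows that, along a subsequence,
\begin{equation}\label{ginf}
g_j(0,z)/g_j(0,0)\longrightarrow g_\infty(z)>0\quad\text{uniformly on }[-\ell,\ell].
\end{equation}

\subsection*{Step 2: The response to a potential on the top}

For $h\in C_c^\infty((0,\de),\CC)$, consider the following function on $\pdt$:
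\[
q_h:=h(r)e^{im\theta}+\bar h(r)e^{i(2n-m)\theta}=\sigma\Psi_j,\qquad \sigma:=\frac{2\Real(he^{-i(n-m)\theta})}{|\Psi_j|}.
\]
By Proposition~\ref{P1}(i) there is a unique $v_j^h=(\vp_j^h,b_j^h)\in T_{u_j}$ such that
\begin{equation}\label{resp}
\tfrac12E_{A_j}''(u_j)[v_j^h,(\xi,b)]=\Real\int_{\pdt}q_h\bar\xi
\end{equation}
for all $(\xi,b)\in T_{u_j}$. As $\sigma$ is real, both sides vanish for $(\xi,b)=(i\Psi_j,0)$. So~\eqref{resp} holds on all of $X$.

\begin{lemma}\label{L.dense}
Let $k_m\in C^0([-\ell,\ell],\CC)$ and $\ep'>0$. For all large $j$ in the above subsequence there is $h=h_m$ such that
\[
\sup_z\Big|\frac{\pd_w^m\vp_j^{h}(0,z)}{g_j(0,z)}-k_m(z)\Big|<\ep' .
\]
\end{lemma}

\begin{proof}
Fix $h$. By Proposition~\ref{P1}(i) and~\eqref{Sob}, $\|v_j^h\|_{A_j}$ is bounded. We pass to the limit in~\eqref{resp} with $b=0$ and $\xi$ supported in $\overline W\setminus\Si$, using Proposition~\ref{P3}(ii). Since $\Psi_j,a_j,A_j\to0$ there, $\vp_j^h$ converges in $W$ to the solution of
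\[
(\Delta+\ka^2)\vp^h=0,\qquad \vp^h|_\Si=0,\qquad \pd_z\vp^h|_{z=\ell}=q_h,\qquad \pd_z\vp^h|_{z=-\ell}=0 .
\]
By Proposition~\ref{P2}(i), the convergence holds in $C^1$ near the closed axis.

The function $\pd_w^m\vp^h(0,\cdot)$ depends only on the first summand of $q_h$, so it is complex linear in $h$. We claim that these functions are dense in $C^0([-\ell,\ell])$. Suppose that a complex measure $\mu$ annihilates all of them. With $G$ the Green's function of the mixed problem, put
\[
\zeta(y):=\int\pd_w^mG((0,z),y)\,d\mu(z),
\]
where $\pd_w$ acts on the first variable. Since $|\pd_w^mG(x,y)|\leq C|x-y|^{-2}$, we have $\zeta\in L^1(W)$. Off the axis, $\zeta$ solves the Helmholtz equation, has zero normal derivative on the caps, and depends on $\theta$ as $e^{-im\theta}$. Our assumption reads $\int_{\pdt}\zeta q_h=0$ for all $h$, so $\zeta$ also vanishes on the top for $0<r<\de$. By unique continuation, $\zeta=0$ almost everywhere in $W$. Consequently
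\[
\int\pd_w^m\xi(0,z)\,d\mu(z)=-\int_W\zeta\,(\Delta+\ka^2)\xi=0
\]
for every smooth $\xi$ with zero boundary data for the mixed problem. Taking $\xi$ equal to $w^m\cos(l\pi(z+\ell)/2\ell)$ near the axis, $l=0,1,\dots$, we get $\mu=0$. The claim follows from the Hahn--Banach theorem.

Now choose $h$ with $\pd_w^m\vp^h(0,\cdot)$ close to $g_\infty k_m$. By~\eqref{ginf}, the function $g_j(0,0)h$ has the required property for large $j$.
\end{proof}

\subsection*{Step 3: Imitating the potential with applied fields}

In this step $j$ and the functions $h_m$ are fixed, and we write $A,u,\Psi$ for $A_j,u_j,\Psi_j$. We show that~\eqref{resp} is the limit of a second order effect of two oscillating admissible fields.

For $\chi\in C_c^\infty((0,\de),\CC)$ and a large integer $M$, define on the half-space $z\leq\ell$
\[
\widetilde U:=\chi(r)\,e^{iM\theta}e^{M(z-\ell)/r}.
\]
The $\theta$- and $z$-derivatives cancel in $\Delta\widetilde U$, so $\|\Delta\widetilde U\|_{L^2}=O(M^{-1/2})$. Let $U$ be the decaying harmonic function with the same boundary values. Then $\|\nabla(U-\widetilde U)\|_{L^6}\leq C\|\Delta\widetilde U\|_{L^2}\to0$. In particular, $U\to0$ in $C^\infty$ near the axis of $\BOm$, where $\widetilde U=0$. As $U$ is smooth up to $z=\ell$, we can replace it by a harmonic polynomial that has angular dependence $e^{iM\theta}$ and retains these two properties in $\Om$. To do so, translate $U$ slightly upwards, apply Walsh's theorem (stated in Section~\ref{S4}) and project onto the frequency $M$. We set
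\[
C_M[\chi]:=M^{-1/2}\curl(Ue_3).
\]
Its real and imaginary parts are admissible, because $\curl\curl(Ue_3)=\nabla\pd_zU$. Up to errors that tend to $0$ in $L^3(\Om)$,
\begin{equation}\label{CM}
C_M[\chi]\simeq M^{-1/2}\curl(\widetilde Ue_3)\simeq iM^{1/2}r^{-1}\chi(r)\,e^{iM\theta}e^{M(z-\ell)/r}e_r .
\end{equation}

Take $\chi$ equal to $1$ on the supports of the $h_m$, let $\chi_m:=-4r\bar h_m/|\Psi(r,\ell)|$, and define
\[
c:=\Real C_M[\chi],\qquad c_m:=\Real C_{M+n-m}[\chi_m].
\]
Let $u^{s,\tau}=(\Psi^{s,\tau},a^{s,\tau})$ be the normalized ground state of $A+sc+\sum_m\tau_mc_m$, for small real $s$ and $\tau_m$.

\begin{lemma}\label{L.second}
As $M\to\infty$, $\pd_s\pd_{\tau_m}\Psi^{s,\tau}|_{s=\tau=0}\to\vp_j^{h_m}$ in $C^1$ near the closed axis.
\end{lemma}

\begin{proof}
For any bounded field $B$ we have
\[
E_{A+B}(\Psi,a)=E_A(\Psi,a)+I_B(\Psi,a)+\int|B|^2|\Psi|^2,
\]
where $I_B(\Psi,a):=-2\int B\cdot\Imag(\bar\Psi\nabla_{A+a}\Psi)$. Let $\dot u$, $\dot u_m$ and $\ddot u$ be the derivatives $\pd_s$, $\pd_{\tau_m}$ and $\pd_s\pd_{\tau_m}$ of $u^{s,\tau}$ at the origin. They belong to $T_u$. Differentiating the Euler--Lagrange equation, we obtain for all $v=(\xi,b)\in X$
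\begin{align}
E_A''[\dot u,v]&=-I_c'[v],\qquad E_A''[\dot u_m,v]=-I_{c_m}'[v],\notag\\
E_A''[\ddot u,v]&=-4\Real\int(c\cdot c_m)\Psi\bar\xi-E_A'''[\dot u,\dot u_m,v]-I_c''[\dot u_m,v]-I_{c_m}''[\dot u,v],\label{second}
\end{align}
with all the derivatives evaluated at $u$.

By~\eqref{CM} and the trace inequality on horizontal slices, $\|c\,\xi\|_{L^2}\leq C\|\xi\|_{H^1}$ uniformly in $M$. Hence $I_c''$ is a uniformly bounded bilinear form. Next we check that $I_c'\to0$ in $X^*$. Errors that are small in $L^3$ make a small contribution, so we may replace $c$ by $\tilde c:=M^{-1/2}\Real\curl(\widetilde Ue_3)$. This field is divergence-free and tangent to $\pd\Om$, and an integration by parts gives
\[
I_{\tilde c}'[v]=-4\int\tilde c\cdot\Imag(\bar\xi\,\nabla_{A+a}\Psi)+2\int\tilde c\cdot b\,|\Psi|^2 .
\]
The gradient of $\Psi$ is bounded on the support of $\tilde c$, and $\|\tilde c\|_{L^{6/5}}=O(M^{-1/3})$. So $I_c'\to0$. The same arguments apply to $c_m$. Thus $\dot u,\dot u_m\to0$ in $X$, and the last three terms in~\eqref{second} tend to $0$ in $X^*$.

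The remaining term is uniformly bounded in $X^*$. By~\eqref{CM}, the part of $c\cdot c_m$ with angular frequency $\pm(2M+n-m)$ tends weakly to $0$, while the rest concentrates on the top. Testing first with smooth $\xi$, we find
\[
-2\int_\Om(c\cdot c_m)\Psi\bar\xi\longrightarrow-\int_{\pdt}\frac{\Real(\chi\bar\chi_me^{-i(n-m)\theta})}{2r}\,\Psi\bar\xi=\int_{\pdt}q_{h_m}\bar\xi .
\]
Comparing with~\eqref{resp}, we conclude that $\ddot u\rightharpoonup v_j^{h_m}$ in $X$. Since $c,c_m\to0$ in $C^\infty$ near the axis, Proposition~\ref{P2}(i) gives the convergence in $C^1$ there.
\end{proof}

\subsection*{Step 4: Braids as roots of trinomials}

Let $Q(w):=w^n-nw$ if $n\geq3$, and $Q(w):=w^n-1$ if $n\leq2$. We take the roots of $Q$ as the base configuration of $B_n$. Let $y:[-\ell,\ell]\to\CC$ be a smooth loop based at $0$ that avoids the critical values of $Q$. Then the roots of $Q(w)=y(z)$ are simple and trace an Artin braid.

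It is classical that every element of $B_n$ arises in this way; we recall the argument. For $n\leq2$ it is obvious. For $n\geq3$, the critical points of $Q$ are the $(n-1)$-th roots of unity $\omega$, and the critical values $(1-n)\omega$ are distinct. The polynomial $Q$ folds the segment joining the roots $0$ and $n^{1/(n-1)}\omega$ onto the segment $[0,(1-n)\omega]$. So the loop that follows the latter, circles its endpoint and returns gives the half-twist along the former. These $n-1$ segments form a planar tree spanning the roots, and the half-twists along the edges of such a tree generate $B_n$~\cite{Ser}.

We fix a loop $y$ that gives $\beta$, and let $\gamma_l(z)$ be the corresponding roots. They are the roots of $w^n+\sum_mk_m(z)w^m$, where $k_0:=Q(0)-y$ and, for $n\geq3$, $k_1:=-n$. Choose $\ep'>0$ such that any uniform change of the $k_m$ by less than $3\ep'$ keeps the roots simple and moves them by less than $\ep/2$.

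\subsection*{Step 5: Splitting the giant vortex}

We choose $j$ and $h_m$ by Lemma~\ref{L.dense}, and then a large $M>2n$ by Lemma~\ref{L.second}, so that
\begin{equation}\label{close}
\sup_z\Big|\frac{\pd_w^m\pd_s\pd_{\tau_m}\Psi^{s,\tau}|_{s=\tau=0}(0,z)}{g_j(0,z)}-k_m(z)\Big|<2\ep' .
\end{equation}

Let $R_\vartheta$ be the rotation of angle $\vartheta$ about the axis. The map $(\Psi,a)\mapsto(e^{-in\vartheta}\Psi\circ R_\vartheta,R_\vartheta^*a)$ fixes $u_j$. By uniqueness, it sends the normalized ground state of a nearby potential $A'$ to that of $R_\vartheta^*A'$. Since $A_j+sc$ is invariant under $R_{2\pi/M}$, the function $\Psi^{s,0}$ only contains angular frequencies congruent to $n$ modulo $M$. As $M>2n$, the only monomial in $w,\bar w$ of degree at most $n$ that can appear in its Taylor expansion is $w^n$:
\begin{equation}\label{Taylor0}
\Psi^{s,0}=g^s(z)\,w^n+O(|w|^{n+1}).
\end{equation}
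The error is uniform in small $s$, and $g^s\to g_j(0,\cdot)$ as $s\to0$. By~\eqref{giant} and the continuity in $C^0(\BOm)$, $\Psi^{s,0}$ vanishes only on the axis when $s$ is small.

Likewise, $\pd_{\tau_m}\Psi^{s,\tau}|_{\tau=0}$ only contains frequencies congruent to $n\pm(n-m)$ modulo $M$. For $m=1$ this excludes the frequencies $0$ and $-1$. So in both cases
\begin{equation}\label{Taylor1}
\pd_{\tau_m}\Psi^{s,\tau}|_{\tau=0}=d_m^s(z)\,w^m+O(|w|^{m+1}).
\end{equation}
When $s=0$ we can use all rotations, and the frequencies are exactly $n\pm(M+n-m)$. Hence $d_m^0=0$. By~\eqref{close} we can now fix a small $s>0$ such that
\[
\tilde k_m:=\frac{d_m^s}{s\,g^s}\quad\text{satisfies}\quad\sup|\tilde k_m-k_m|<3\ep' .
\]

Finally we set $\tau_m:=t^{n-m}/s$ and let $t\to0^+$. Then $|\tau|^2=o(t^n)$, because $\tau_1$ is present only when $n\geq3$. Taylor's formula in $\tau$, together with~\eqref{Taylor0} and~\eqref{Taylor1}, gives
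\begin{equation}\label{limit}
\frac{\Psi^{s,\tau}(tw,z)}{t^ng^s(z)}\longrightarrow w^n+\sum_m\tilde k_m(z)w^m .
\end{equation}
The convergence, and that of the first derivatives in $w$ and $\bar w$, is uniform for $|z|\leq\ell$ and bounded $w$. The same expansions show that, near the axis,
\[
\Psi^{s,\tau}=g^s(z)w^n+O\Big(|w|^{n+1}+\sum_mt^{n-m}|w|^m\Big).
\]
Thus there are $K$ and $r_0$, independent of $t$, such that $\Psi^{s,\tau}\neq0$ for $Kt\leq r\leq r_0$. For $r\geq r_0$ and small $t$ there are no zeros either, because $\Psi^{s,\tau}\to\Psi^{s,0}$ uniformly on $\BOm$.

Take $K$ so large that the roots of the limit in~\eqref{limit} lie in $|w|<K$. These roots are simple, so $\Psi^{s,\tau}(t\,\cdot,z)$ has exactly $n$ zeros in that disc. They are nondegenerate and lie within $\ep$ of the $\gamma_l(z)$. By the implicit function theorem they depend smoothly on $z$, which proves (i). Property (ii) holds for $\Psi_j$ and persists for small $s$ and $t$. The potential $A_j+sc+\sum_m\tau_mc_m$ is admissible, so the theorem is proved. \qed

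\section{Proof of Propositions~\ref{P1}, \ref{P2} and~\ref{P3}}\label{S4}

\begin{proof}[Proof of Proposition~\ref{P1}]
Here $o(1)$ denotes a quantity that tends to $0$ with $e_0$, uniformly in $A$. The energy bound gives $\|\nabla a\|_{L^2}+\|1-|\Psi|^2\|_{L^2}=o(1)$. Hence $\Psi$ is bounded in $L^4$, and $\|\nabla_A\Psi\|_{L^2}=o(1)$. By the diamagnetic inequality, $\|1-|\Psi|\|_{L^6}=o(1)$.

Let $v=(\vp,b)\in T_u$ and $q:=\bar\Psi\vp$. Then
\begin{multline*}
\tfrac12E_A''(u)[v,v]=\int_\Om\Big(|\nabla_{A+a}\vp-ib\Psi|^2-2b\cdot\Imag(\bar\vp\,\nabla_{A+a}\Psi)\\
+2\ka^2(\Real q)^2-\ka^2(1-|\Psi|^2)|\vp|^2\Big)+\int_{\RR^3}|\nabla b|^2 .
\end{multline*}
By~\eqref{Sob}, this equals
\[
\|\nabla_A\vp-ib\Psi\|_{L^2}^2+2\ka^2\|\Real q\|_{L^2}^2+\|\nabla b\|_{L^2}^2+o(1)\|v\|_A^2 .
\]
As $\|b\Psi\|_{L^2}\leq C\|\nabla b\|_{L^2}$, the first three terms control $\nabla_A\vp$, $\Real q$ and $\nabla b$ in $L^2$. To control $\vp$ we use the identity
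\begin{equation}\label{prod}
\nabla q=\overline{\nabla_A\Psi}\,\vp+\bar\Psi\,\nabla_A\vp .
\end{equation}
Since $\Imag q$ has zero mean, the Sobolev--Poincar\'e inequality gives
\[
\|\Imag q\|_{L^2}\leq C\|\nabla q\|_{L^{3/2}}\leq C\|\nabla_A\vp\|_{L^2}+o(1)\|v\|_A .
\]
Also $\|\vp\|_{L^2}\leq\|q\|_{L^2}+o(1)\|v\|_A$. This proves (i).

For (ii), apply~\eqref{prod} to $q:=\bar\Psi\Psi'$. It shows that $q$ is within $o(1)$ of its mean in $L^2$. That mean is nonnegative and $\|1-|q|\|_{L^2}=o(1)$, so the mean is $1+o(1)$. Therefore $\|\Psi'-\Psi\|_{L^2}=o(1)$, and then $\|u'-u\|_A=o(1)$. The energy is a polynomial of degree four, and by~\eqref{Sob} its third and fourth derivatives at $u$ are bounded independently of $A$. Since $u'-u\in T_u$, (ii) follows from (i) and Taylor's formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Truncating the modulus gives $|\Psi|\leq1$, and comparison with $(0,0)$ bounds the energy by $\ka^2|\Om|/2$. Let $J$ be the current $\Imag(\bar\Psi\nabla_{A+a}\Psi)$, extended by zero outside $\Om$. Variations of the phase of $\Psi$ show that $\Div J=0$ in $\RR^3$, so $-\Delta a=J$ there. As $\|J\|_{L^2}\leq C$, the field $a$ is bounded in $H^2_{\rm loc}(\RR^3)$, and hence in $L^\infty(\Om)$, independently of $A$.

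The equation for $\Psi$ has the weak form $\int\nabla\Psi\cdot\nabla\bar\xi=\int(F_1\cdot\nabla\bar\xi+F_0\bar\xi)$, with
\[
F_1:=i(A+a)\Psi,\qquad F_0:=-i(A+a)\cdot\nabla_{A+a}\Psi+\ka^2(1-|\Psi|^2)\Psi .
\]
The De Giorgi--Nash estimate for the Neumann problem in a Lipschitz domain~\cite{Nittka} bounds a H\"older norm of $\Psi$, locally up to the boundary, by $\|\Psi\|_{L^2}+\|F_1\|_{L^\infty}+\|F_0\|_{L^2}$. This proves (ii). In (iii), the set $\Om\cap B(x,\ep/2)$ is convex, so after a gauge transformation $|A|\leq\ep$ on it. Thus $|\Psi|$ has a H\"older bound near $x$ that depends only on $\ep$, $\ka$ and $\Om$. If $|\Psi(x)|\leq1-\ep$, this gives a positive lower bound for $\int(1-|\Psi|^2)^2$, and (iii) follows.

For (i) we argue by induction on nested balls, or half-balls centered on a cap. Suppose that $\Psi$ is bounded in $H^l$ and $a$ in $H^{l+1}$ there, as is the case for $l=1$. Then $\Delta\Psi$ is bounded in $H^{l-1}$, and the Neumann datum $i(A_3+a_3)\Psi$ is the trace of a function bounded in $H^l$. So $\Psi$ is bounded in $H^{l+1}$, and $J$ in $H^l$ on each side of the cap. Differentiating $-\Delta a=J$ tangentially, and recovering the normal derivatives from the equation, we bound $a$ in $H^{l+2}$ on each side. This closes the induction. The linearized equations have the same principal part, and their coefficients are now known to be smooth, so the same induction applies to them.
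\end{proof}

We will use Walsh's theorem~\cite{Walsh} in the following form. If $K\subset\RR^3$ is compact with connected complement, every function harmonic near $K$ is a limit of harmonic polynomials in $C^l(K)$, for any $l$.

\begin{proof}[Proof of Proposition~\ref{P3}]
Let $\tau:=1/j$, with $j$ large, and let $S^\tau$ be the open $\tau$-neighborhood of $S$. Consider the disjoint compact sets
\[
K_1:=\BOm\setminus S^\tau,\qquad K_2:=\BOm\cap\overline{S^{\tau/2}},
\]
and let $K:=K_1\cup K_2$. Each component of $S$ reaches the caps, and so does each component of the shell $\BOm\setminus K$. Hence $\RR^3\setminus K$ is connected.

Take a field $F\in C_c^\infty(\RR^3,\RR^3)$ equal to $\cA$ near $K_1$ and to $\frac12\tau^{-4}(-x_2,x_1,0)$ near $K_2$. Take also $p\in C_c^\infty(\RR^3)$ equal to $0$ near $K_1$ and to $\tau^{-4}z$ near $K_2$. Then $\curl F-\nabla p$ vanishes near $K$, so $Z:=(-\Delta)^{-1}(\curl F-\nabla p)$ is harmonic near $K$. Moreover,
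\[
F=\curl Z+\nabla\phi,\qquad \phi:=\Delta^{-1}\Div F .
\]
By Walsh's theorem there is a field $Z_j$, whose components are harmonic polynomials, such that
\[
A_j:=\curl Z_j+\nabla\phi\quad\text{satisfies}\quad\|A_j-F\|_{C^j(K)}<1/j .
\]
Since $\curl A_j=\nabla\Div Z_j$, this potential is admissible, and (i) holds. In the axisymmetric case, $K$ and $F|_K$ are invariant under rotations about the axis and under minus the pullback by $\theta\mapsto-\theta$. Averaging $A_j$ over these symmetries preserves admissibility and the approximation, and produces a field $\alpha_j(r,z)e_\theta$.

To prove (ii), recall that $\int|\nabla_A\vp|^2\geq\int(\curl A)_3|\vp|^2$ whenever $\vp$ has compact support in each horizontal slice. We apply this to $\vp_j$ times a cutoff supported in $S^{\tau/2}$ and equal to $1$ on $S^{\tau/4}$. Since $(\curl A_j)_3\geq\tau^{-4}/2$ on $K_2$, we get $\int_{\Om\cap S^{\tau/4}}|\vp_j|^2\leq C\tau^2$. Integrating along the normals to $S$,
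\[
\int_S|\vp_j|^2\leq\frac C\tau\int_{\Om\cap S^{\tau/4}}|\vp_j|^2+C\tau\int_\Om\big|\nabla|\vp_j|\big|^2\leq C\tau .
\]
By (i) and~\eqref{Sob}, a subsequence of $\vp_j$ converges to some $\vp$ weakly in $H^1_{\rm loc}(\BOm\setminus S)$ and strongly in $L^2(\Om)$, and $|\vp_j|\rightharpoonup|\vp|$ in $H^1(\Om)$. As $\cA$ is bounded, $\vp\in H^1(\Om\setminus S)$. By the last estimate its traces on both sides of $S$ vanish, so $\vp\in H^1(\Om)$. This proves (ii).

The pairs $(\vp,b)$ with $\vp$ smooth and vanishing near $S$ are dense in $X_S$, and $E_{A_j}(\vp,b)\to E_\cA(\vp,b)$ for each of them. Therefore $\limsup\min_XE_{A_j}\leq\min_{X_S}E_\cA$. Conversely, the ground states $u_j$ of $A_j$ have bounded norms $\|u_j\|_{A_j}$. By (ii), any subsequence has a further subsequence that converges to some $u\in X_S$. Lower semicontinuity on compact subsets of $\BOm\setminus S$ gives $E_\cA(u)\leq\liminf E_{A_j}(u_j)$. Hence the minimal energies converge and $u$ is a ground state of $(\cA,S)$, which is unique up to a phase. The convergence in $C^\infty$ follows from Proposition~\ref{P2}(i).
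\end{proof}

\begin{thebibliography}{99}\frenchspacing

\bibitem{BD}
M.V. Berry, M.R. Dennis, Knotted and linked phase singularities in monochromatic waves, Proc. R. Soc. A 457 (2001) 2251--2263.

\bibitem{BoDe}
B. Bode, M.R. Dennis, Constructing a polynomial whose nodal set is any prescribed knot or link, J. Knot Theory Ramifications 28 (2019) 1850082.

\bibitem{CJ}
A. Contreras, R.L. Jerrard, Nearly parallel vortex filaments in the 3D Ginzburg--Landau equations, Geom. Funct. Anal. 27 (2017) 1161--1230.

\bibitem{DPMR}
J. D\'avila, M. del Pino, M. Medina, R. Rodiac, Interacting helical vortex filaments in the three-dimensional Ginzburg--Landau equation, J. Eur. Math. Soc. 24 (2022) 4143--4199.

\bibitem{Dennis}
M.R. Dennis, Braided nodal lines in wave superpositions, New J. Phys. 5 (2003) 134.

\bibitem{EP}
A. Enciso, D. Peralta-Salas, Entanglement of vortices in the Ginzburg--Landau equations for superconductors, arXiv:2402.08760.

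\bibitem{HHOO}
B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, M.P. Owen, Nodal sets for groundstates of Schr\"odinger operators with zero magnetic field in non simply connected domains, Comm. Math. Phys. 202 (1999) 629--649.

\bibitem{HH}
R. Hempel, I. Herbst, Strong magnetic fields, Dirichlet boundaries, and spectral gaps, Comm. Math. Phys. 169 (1995) 237--259.

\bibitem{JMS}
R.L. Jerrard, A. Montero, P. Sternberg, Local minimizers of the Ginzburg--Landau energy with magnetic field in three dimensions, Comm. Math. Phys. 249 (2004) 549--577.

\bibitem{KV}
R. Kohn, M. Vogelius, Determining conductivity by boundary measurements, Comm. Pure Appl. Math. 37 (1984) 289--298.

\bibitem{Nelson}
D.R. Nelson, Vortex entanglement in high-$T_c$ superconductors, Phys. Rev. Lett. 60 (1988) 1973--1976.

\bibitem{Nittka}
R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, J. Differential Equations 251 (2011) 860--880.

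\bibitem{RSS}
C. Rom\'an, E. Sandier, S. Serfaty, Vortex lines interaction in the three-dimensional magnetic Ginzburg--Landau model, arXiv:2510.14910.

\bibitem{Ser}
V. Sergiescu, Graphes planaires et pr\'esentations des groupes de tresses, Math. Z. 214 (1993) 477--490.

\bibitem{Walsh}
J.L. Walsh, The approximation of harmonic functions by harmonic polynomials and by harmonic rational functions, Bull. Amer. Math. Soc. 35 (1929) 499--544.

\end{thebibliography}

\end{document}
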